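\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\gr}{\gamma_R}
\newcommand{\gi}{\gamma_I}
\newcommand{\la}{\lambda}
\newcommand{\bb}{\mbox{\boldmath$\beta$}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\IP}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\strela}{\rightharpoonup}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\def\lan{\langle}
\def\ran{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
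\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Weakly nonlinear stochastic CGL equations: supercritical
nonlinearities and the rate of averaging.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit $\nu\to0$ in the damped/driven equation
$$
\frac{d}{dt}u+i\big(-\Delta+V(x)\big)u=\nu\big(\Delta u-\gr|u|^{2p}u
-i\gi|u|^{2q}u\big)+\sqrt\nu\,\eta(t,x),\quad x\in\T^d,
$$
where $V$ is nonresonant and the force $\eta$ is white in time, smooth in $x$
and possibly degenerate. We prove that Kuksin's effective equations describe the
actions of solutions for $t\le\nu^{-1}T$, whatever $d,p$ and $q$ are. The
description is uniform in $t\ge0$ in the Wasserstein distance, and extends to
the stationary regimes, for all $p,q$ if $d\le4$, and in every dimension if
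$q\le p+1/2$. For the 1d Dirichlet problem with integer $p,q$ and almost every
potential we show that the uniform in time error is $O(\sqrt\nu)$, that this is
sharp, and that for smooth functions of the amplitudes the error is $O(\nu)$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s0}
In \cite{K13} Kuksin applied the method of effective equations \cite{K10} to
small damped/driven perturbations of a linear Schr\"odinger equation with a
generic potential. His averaging theorems, like their later extensions, concern
subcritical nonlinearities and contain no estimate of the error. Here we treat
supercritical nonlinearities, and for the basic one-dimensional model we find
the exact order of the error.

In the slow time $\tau=\nu t$, $0<\nu\le1$, the equation reads
\begin{equation}\label{cgl}
du+i\nu^{-1}Au\,d\tau=\big(\Delta u-F(u)-iG(u)\big)d\tau+dw,\qquad
u(0)=u_0,
\end{equation}
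where $x\in\T^d=\R^d/2\pi\Z^d$, $A=-\Delta+V(x)$ with a smooth $V\ge1$, and
$$
F(u)=f(|u|^2)u,\quad G(u)=g(|u|^2)u,\qquad f=\gr f_p,\quad g=\gi f_q .
$$
Here $p,q\ge0$, $\gr>0$, $\gi\ge0$, and $f_p\ge0$ is a smooth non-decreasing
function on $[0,\infty)$, equal to $r^p$ for $r\ge1$; similarly for $f_q$. (For
a purely Hamiltonian nonlinearity the term $-u$ is added to the equation in
\cite{K13}; in our notation this is the case $p=0$.) The force is
$w=\sum b_j\bb_j(\tau)e_j(x)$, where $\{e_j\}$ is the real trigonometric basis,
$\bb_j$ are independent standard complex Wiener processes, and the real numbers
$b_j$ decay faster than any power of $j$. Some of them may vanish. We also allow
the {\it Dirichlet case}, where $d=1$, $V$ is even, and $u$ and all $e_j$ are odd.

Let $\vp_k$ be real orthonormal eigenfunctions of $A$ and
$\Lambda=(\la_1,\la_2,\dots)$ its eigenvalues. We write $u=\sum u_k\vp_k$ and
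denote by $\cH^s$ the Sobolev space with the norm
$\|u\|_s^2=\sum\la_k^s|u_k|^2$. The potential is {\it nonresonant} if
$\ell\cdot\Lambda\ne0$ for all non-zero finite integer vectors $\ell$. Typical
potentials are such \cite{K13}. Let us set
$$
\rho(u)=\sum|u_k|\vp_k,\qquad \Phi_\theta u=\sum e^{i\theta_k}u_k\vp_k,\qquad
\lan\cP\ran(u)=\int_{\T^\infty}\Phi_{-\theta}\cP(\Phi_\theta u)\,d\theta,
$$
where $\cP$ is a vector field. The vector of amplitudes $\rho(u)$ carries the
same information as the actions $I_k=\frac12|u_k|^2$. Define the operator
$\Sigma$ by $\Sigma e_j=b_j^2e_j$, let $(\Sigma_{kl})$ be its matrix in the basis
$\{\vp_k\}$, and put $Y_k^2=\Sigma_{kk}$. The {\it effective equations} of
\cite{K13} are
\begin{equation}\label{eff}
dv=R(v)\,d\tau+d\tilde w,\qquad R=\lan\Delta-F\ran,\quad
\tilde w=\sum Y_k\tilde\bb_k(\tau)\vp_k ,
\end{equation}
with independent standard complex Wiener processes $\tilde\bb_k$. They have a
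unique stationary measure $m$. Below $v(\tau)$ is the solution with $v(0)=u_0$.

For a nonresonant $V$ and under the restriction
\begin{equation}\label{sub}
d\le2,\qquad\text{or}\qquad p,q<2/(d-2),
\end{equation}
it is proved in \cite{K13} that the actions of solutions of \eqref{cgl} converge
in law to those of $v$ on bounded intervals of $\tau$. If all $b_j\ne0$ and
\eqref{cgl} has a unique stationary measure, then this measure converges to $m$.
Kuksin conjectured that the convergence of actions is uniform in $\tau\ge0$ in
the Wasserstein distance. Resonant potentials were treated in \cite{KM,HKM}.
Huang and Kuksin \cite{HK} then obtained uniform in time convergence in the
dual-Lipschitz distance, for any potential. They assume that the effective
equation, with its Hamiltonian part retained, is mixing. Both \cite{HKM} and
\cite{HK} also assume that the stochastic equation is globally well posed, with
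$\nu$-independent bounds, in a Sobolev space where the nonlinearity is locally
Lipschitz. They verify this within the range \eqref{sub}, which excludes the
cubic equation for $d\ge4$. Finite-dimensional analogues are studied in
\cite{GKL}. We know of no rate of convergence in this theory. So two questions
arise.
\medskip

\noindent Q1. Does the averaging survive without \eqref{sub}?
\smallskip

\noindent Q2. How large is its error?
\medskip

Without \eqref{sub}, the solution with $u_0\in\cH^s$, $s>d/2$, is a priori only
local in time, and the supercritical defocusing NLS equation does exhibit blow-up
\cite{MRRS}. Nevertheless, on bounded time-intervals no restriction is needed.

\begin{theorem}\label{tA}
Let $V$ be nonresonant, let $d,p,q$ be arbitrary, and let $u_0\in\cH^s$ with an
integer $s>d/2$. Then for any $T$ the probability that the strong solution
$u^\nu$ of \eqref{cgl} exists on $[0,T]$ goes to one as $\nu\to0$, and
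$\cD\rho(u^\nu(\cdot))\strela\cD\rho(v(\cdot))$ in $C([0,T],\cH^s)$.
\end{theorem}

For infinite time we use {\it weak solutions}, by which we mean limits of
solutions of equations with truncated nonlinearities (Section~\ref{s1.2}). They
always exist and extend the strong solution. Denote by $W_{n,s}$ the Wasserstein
distance of order $n$ between measures on $\cH^s$, and let $W=W_{2,0}$.

\begin{theorem}\label{tB}
Let $V$ be nonresonant and assume that
\begin{equation}\label{range}
d\le4,\qquad\text{or}\qquad
q<\frac12+\max\Big(p+\frac2{d-2},\ \frac4{d-2}\Big).
\end{equation}
i) If $u^\nu$ are any weak solutions with $u_0$ as in Theorem~\ref{tA}, then
$$
\lim_{\nu\to0}\ \sup_{\tau\ge0}\
W\big(\cD\rho(u^\nu(\tau)),\cD\rho(v(\tau))\big)=0 .
$$
ii) Uniformly over all such $u_0$ and all weak solutions,
$$
\lim_{\nu\to0}\ \limsup_{T\to\infty}\
W\Big(\frac1T\int_0^T\cD u^\nu(\tau)\,d\tau,\ m\Big)=0 .
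$$
\end{theorem}

Thus Kuksin's conjecture holds (in the $L_2$-metric) for all nonlinearities in
dimensions $d\le4$, and for the usual CGL equation $p=q$ with any power in any
dimension. Neither mixing nor non-degeneracy of the force is assumed. When
\eqref{cgl} is globally well posed, ii) implies that all its stationary measures
converge to $m$, whether or not they are unique.
\medskip

To answer Q2 we need a quantitative nonresonance. Let $|\ell|=\sum|\ell_k|$ and
$n(\ell)=\max\{k:\ell_k\neq0\}$. We call $V$ {\it Diophantine of order $J$} if
for some $c,\alpha>0$
\begin{equation}\label{dio}
|\ell\cdot\Lambda|\ge c\,n(\ell)^{-\alpha}\qquad\text{whenever}\quad
0<|\ell|\le J .
\end{equation}
In the Dirichlet case almost every potential is Diophantine of all orders, see
Lemma~\ref{l.dio}.

\begin{theorem}\label{tC}
In the Dirichlet case let $f_p(r)=r^p$ and $f_q(r)=r^q$ with integer $p,q$. Let
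$V$ be Diophantine of order $2\max(p,q)+2$ and let $u_0$ be smooth.

\noindent i) For all $n\ge1$ and $s\ge0$,
$$
\sup_{\tau\ge0}W_{n,s}\big(\cD\rho(u^\nu(\tau)),\cD\rho(v(\tau))\big)
\le C_{n,s}\sqrt\nu .
$$
ii) If $\phi\in C^2(\cH^0)$ depends only on the amplitudes and has a bounded
second differential, then
$\sup_{\tau\ge0}|\E\phi(u^\nu(\tau))-\E\phi(v(\tau))|\le C_\phi\,\nu$.

\noindent iii) If $\Sigma$ does not commute with $A$, then for small $\nu$ the
left-hand side in i) is at least $c\sqrt\nu$, where $c=c(u_0)>0$.

\noindent Estimates i) and ii) also hold with the laws of $u^\nu(\tau)$ and
$v(\tau)$ replaced by any stationary measure of \eqref{cgl} and by $m$.
\end{theorem}

The hypothesis of iii) holds if $V$ is not constant and one of the numbers
$b_j^2$ differs from all the others, since $e_j$ is then an eigenfunction of
$\Sigma$ but not of $A$.

We do not know whether Theorem~\ref{tB} is true when $d\ge5$ and \eqref{range}
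fails. The difficulty is to show that a solution which has lost regularity later
regains it. We also leave open the rate on $\T^d$, and whether $\sqrt\nu$ is
optimal for stationary measures. Unlike \cite{HKM,HK}, we do not treat resonant
potentials.
\medskip

\noindent{\bf The method.} We construct $u^\nu$ and a rotated solution of
\eqref{eff} on one probability space and estimate their difference. The two
forces are coupled by means of the innovation process of the Kalman--Bucy filter
\cite{KB}, and this coupling produces the rate $\sqrt\nu$. As in Minty's method
\cite{Min}, monotonicity of $F$ is used before averaging, so that $F$ has to be
averaged only along a smooth process. The Hamiltonian term is absorbed in the
rotation. The fact that it does not affect the actions is due to \cite{K13}, see
also \cite{GKL}. To reach infinite time we restart the comparison, as in
\cite{HK}. For $d=3,4$ the starting time is found by the device of Foias,
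Guillop\'e and Temam \cite{FGT}.

\bigskip
\noindent{\it Agreements.} Except in Sections~\ref{s1.3} and \ref{s5}, $V$ is
nonresonant. Constants $c,C>0$ do not depend on $\nu$ or on the truncation
parameter $L$. By $\cM$ we denote various continuous local martingales starting
at zero. We often use the maximal inequality: if $X\ge0$ and
$dX\le a\,d\tau+d\cM$ with a constant $a\ge0$, then
\begin{equation}\label{max}
\IP\{\sup_{\tau\le T}X\ge B\}\le(\E X(0)+aT)/B .
\end{equation}

\noindent{\it Notations.} We write $\cH=\cH^0$, $\|\cdot\|=\|\cdot\|_0$,
$\lan u,v\ran=\Re\int u\bar v\,dx$, and $|\cdot|_r$ for the $L_r$-norm. The
projection on $\cH_N=\text{span}_\C(\vp_1,\dots,\vp_N)$ is $\Pi_N$, and
$\Pi_N^\perp=1-\Pi_N$. The law of $\xi$ is $\cD\xi$. For measures on $\cH$ we put
$\dist(\mu,\mu')=\inf\E\min(1,\|\xi-\xi'\|)$, the infimum being over couplings.
This distance is convex and metrises the weak convergence. On measures with
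uniformly bounded fourth moments, $\dist\to0$ implies $W\to0$.

\section{Preliminaries}\label{s1}
\subsection{Apriori estimates.}\label{s1.1}
Fix a smooth concave function $\chi$, equal to $r$ on $[0,1]$ and constant on
$[2,\infty)$. For $L\ge1$ put $\chi_L(r)=L\chi(r/L)$, $f^L=f\circ\chi_L$ and
$F^L(u)=f^L(|u|^2)u$, and define $g^L$, $G^L$ in the same way. By concavity,
$\chi_L(r)$ is non-decreasing in $r$ and in $L$, and $r\chi_L'\le\chi_L\le r$.
Hence
\begin{equation}\label{trunc}
|DF^L|\le C(1+f^L),\quad |DG^L|\le C(1+g^L),\quad
f^L(r)\ge\gr\ \text{ for }r\ge1 .
\end{equation}
The {\it truncated equation} is \eqref{cgl} with $F^L,G^L$ in place of $F,G$.
Its nonlinearity is globally Lipschitz in $\cH$ and has linear growth in
$\cH^1$. So for $u_0\in\cH^j$, $j=1,2$, it has a unique solution $u=u^L$ in
$C([0,T],\cH^j)\cap L_2(0,T;\cH^{j+1})$ for each $T$, and these solutions form a
Markov process. Ito's formula and \eqref{trunc} give
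\begin{equation}\label{L2}
d\|u\|^2+\Big(c\|u\|_1^2+\int f^L|u|^2dx\Big)d\tau\le C\,d\tau+d\cM,\quad
\E\|u(\tau)\|^4\le C+e^{-c\tau}\|u_0\|^4 .
\end{equation}
Next consider the functionals
$$
E=\frac12\|u\|_1^2+\frac\nu2\int\!\!\int_0^{|u|^2}g^L(r)\,dr\,dx,
$$
$$
\cQ=\|u\|_2^2+\int f^L\big(|\nabla u|^2+|u|^2\big)dx+\nu\int g^L|u|^2dx .
$$
The Hamiltonian part of the truncated equation is $-i\nu^{-1}\nabla E$. So the
drift of $E$ is $\lan Au+\nu G^L(u),\Delta u-F^L(u)\ran$ plus the Ito term, which
is at most $C+C\nu\int g^Ldx$. Since $f^L$ and $g^L$ are non-decreasing,
$$
\lan Au,F^L(u)\ran\ge\int f^L(|\nabla u|^2+|u|^2)dx,\qquad
\lan G^L(u),\Delta u\ran\le0 .
$$
Also $\lan Au,\Delta u\ran\le-c\|u\|_2^2+C\|u\|^2$ and
$\lan G^L(u),F^L(u)\ran\ge\gr\int g^L|u|^2dx-C$. The last expression absorbs the
Ito term, up to a constant. Adding a large multiple of \eqref{L2}, we get for
$\cE=E+C\|u\|^2$ that
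\begin{equation}\label{en}
d\cE+c\cQ\,d\tau\le C\,d\tau+d\cM,\qquad\cE\le C\cQ,\qquad
\E\cE(\tau)\le C_*+e^{-c\tau}\cE(0).
\end{equation}

The following lemma is the only place where \eqref{range} is used.

\begin{lemma}\label{l.tail}
Let $C_0,T,\e,\delta>0$, and assume that $\E\cE(t)\le C_0$ for some $t\ge0$.

\noindent a) If $d\ne3,4$ and \eqref{range} holds, then there is
$K=K(C_0,T,\e,\delta)$ such that
$$
\IP\Big\{\int_t^{t+T}\!\!\int_{|u|^2>K}|G^L(u)|\,dx\,d\tau\ge\delta\Big\}\le\e .
$$
b) If $d=3$ or $4$ and $u_0\in\cH^2$, then there are $B=B(C_0,\e)$ and a
non-random $t'\in[t,t+1]$ such that $\IP\{\|u(t')\|_3>B\}\le\e$.
\end{lemma}
\noindent{\it Proof.} a) By \eqref{en} and \eqref{max}, the quantities
$\sup\|u\|_1$ and $\int\cQ\,d\tau$, taken over $[t,t+T]$, are bounded in
probability. It suffices to show the same for
$\iint_{|u|\ge1}|G^L(u)||u|^a\,dx\,d\tau$ with some $a>0$. For $d\le2$ this
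follows from the Sobolev embedding. For $d\ge5$ put
$\psi=(1+\chi_L(|u|^2))^{p/2}|u|$. Then $\|\psi\|_{H^1}^2\le C\cQ$, and the
H\"older, Sobolev and interpolation inequalities give
$$
\int\psi^2|u|^{\frac4{d-2}}dx\le C\cQ\,\|u\|_1^{\frac4{d-2}},\qquad
\int|u|^{2+\frac8{d-2}}dx\le C\cQ\,\|u\|_1^{\frac8{d-2}} .
$$
For $|u|\ge1$ we have $|G^L(u)||u|^a=\gi\chi_L^q|u|^{1+a}$ and
$1\le\chi_L\le|u|^2$. By \eqref{range}, for small $a$ this is bounded by a
multiple of one of the two integrands.

b) For $d\le4$ the space $\cH^2$ embeds in $W^{1,4}$ and in all $L_r$,
$r<\infty$. By \eqref{trunc},
$\|Vu-F^L(u)-iG^L(u)\|_1^2\le C(1+\|u\|_2^2)^b$ for some $b>1$. Writing
$\Delta=V-A$, we get
$$
d\|u\|_2^2+\|u\|_3^2\,d\tau\le C(1+\|u\|_2^2)^b\,d\tau+d\cM .
$$
Apply Ito's formula to the bounded concave increasing function $-(1+y)^{1-b}$ of
$y=\|u\|_2^2$. Together with \eqref{en} it gives
$$
\E\int_t^{t+1}\Big(\|u\|_2^2+\frac{\|u\|_3^2}{(1+\|u\|_2^2)^b}\Big)d\tau
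\le C(C_0).
$$
Choose $t'$ at which the expectation of the integrand is at most $C(C_0)$, and
use Chebyshev's inequality. \qed

\subsection{Weak solutions.}\label{s1.2}
Fix $\nu$ and $u_0\in\cH^s$, where $s>d/2$ is an integer. For
$a=1/(2\max(p,q)+1)$ we have $|F^L(u)|^{1+a}\le C(1+f^L|u|^2)$, and similarly for
$G^L$. So by \eqref{en} the processes $u^L$ are bounded in probability in
$L_\infty(0,T;\cH^1)$, and $\partial_\tau(u^L-w)$ is bounded in probability in
$L_{1+a}(0,T;\cH^{-d-2})$. Hence the laws of the pairs $(u^L,w)$ are tight in
$C([0,\infty),\cH\times\cH)$. We call any limit point as $L\to\infty$ a {\it weak
solution}. By the Skorokhod and Vitali theorems it satisfies \eqref{cgl} in the
sense of distributions.

The maps $F$ and $G$ are locally Lipschitz in $\cH^s$, so \eqref{cgl} has a unique
local strong solution. It coincides with $u^L$ until $|u|_\infty^2$ reaches $L$.
So every weak solution equals the strong one during the lifetime of the latter.

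\subsection{Spectral properties of $A$: the Dirichlet case.}\label{s1.3}
For small random potentials, conditions like \eqref{dio} were verified in
\cite{Bou,BG}, and the idea of using eigenvalue asymptotics for this purpose
comes from there. We need no smallness.

\begin{lemma}\label{l.dio}
Let $V=V_0+\sum_{j\ge0}a_j\xi_j\cos jx$, where $V_0$ is smooth and even, the
$\xi_j$ are independent standard Gaussian variables, and the numbers $a_j\ne0$
decay faster than any power of $j$. Then a.s.\ the Dirichlet spectrum satisfies
\eqref{dio} for every $J$.
\end{lemma}
\noindent{\it Proof.} 1) We use the classical WKB asymptotics
(\cite[Sections~1.4, 1.5]{Mar}; see also \cite{KST}). For each $M$,
$$
k=\sqrt{\la_k}-\sum_{l=0}^MH_l(V)\,(2\sqrt{\la_k})^{-2l-1}+O(k^{-2M-3}).
$$
Here the $H_l$ are the KdV integrals. That is, $(-1)^lH_l$ is the mean value of
$y_{2l+1}$, where $y_1=V$ and $y_{j+1}=-y_j'-\sum_{i=1}^{j-1}y_iy_{j-i}$. So
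$H_0$ is the mean of $V$, and for $l\ge1$, $H_l$ is the mean of $(V^{(l-1)})^2$
plus terms of degree at least three. Inverting the series we get
\begin{equation}\label{asy}
\la_k=k^2+\sum_{l=0}^Mc_lk^{-2l}+O(k^{-2M-2}),
\end{equation}
where $c_l-4^{-l}H_l$ is a polynomial in $H_0,\dots,H_{l-1}$.

2) A non-zero analytic function on a Hilbert space is a.s.\ non-zero with respect
to a non-degenerate Gaussian measure \cite[Theorem~1.6]{AKSS}. We apply this to
Jacobians with respect to finitely many Fourier coefficients of $V$, and
condition on the other coefficients. It follows that an analytic map from a
Sobolev space of even potentials to $\R^n$, whose differential is surjective at
one point, has an absolutely continuous law.

This applies to $(c_0,\la_1,\dots,\la_n)$, since at $V=0$ the gradients are
proportional to $1,\sin^2x,\dots,\sin^2nx$. So a.s.\ the numbers
$1,c_0,\la_1,\la_2,\dots$ are rationally independent. It also applies to
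$(c_0,\dots,c_M)$. Indeed, at $V=\e\sum_{j=1}^M\cos jx$ and for $1\le j,l\le M$
the derivative of $H_0$ in the direction $\cos jx$ vanishes, while that of $H_l$
is $\e j^{2l-2}+O(\e^2)$. For small $\e$ this matrix is non-degenerate.

3) Fix $J$. For $0<|\ell|\le J$ put $\pi_l(\ell)=\sum\ell_kk^{-2l}$. By
Vandermonde's determinant one of the rational numbers $\pi_1,\dots,\pi_J$ is
non-zero, and then its modulus is at least $n(\ell)^{-2J^2}$. There are at most
$Cn^{J-1}$ vectors $\ell$ with $n(\ell)=n$. Put $\beta=2J^2+J+1$. Apply the
Borel--Cantelli lemma to the Lebesgue measure on cubes in $\R^M$, and use 2). We
find that a.s., for each $M\ge J$,
\begin{equation}\label{BC}
\Big|\sum_{l=1}^Mc_l\pi_l(\ell)\Big|\ge n(\ell)^{-\beta}\qquad
\text{for all but finitely many }\ell .
\end{equation}
Note that $\beta$ does not depend on $M$.

4) Put $\mu_k=\la_k-k^2-c_0=O(k^{-2})$ and
$\cA=\{a+bc_0:a,b\in\Z,\ |b|\le J\}$. This is a closed discrete symmetric set,
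and $\ell\cdot\Lambda-\ell\cdot\mu\in\cA$. We show by induction on $j\le J$ that
if $\ell$ has at most $j$ non-zero components, then the distance from
$\ell\cdot\mu$ to $\cA$ is at least $c\,n(\ell)^{-\alpha_j}$, for some
$\alpha_j\ge1$. We start with $\alpha_0=1$.

Let $k_1<\dots<k_j=n$ be the support of $\ell$ and $\alpha=\alpha_{j-1}$. Suppose
that $k_{i+1}>C_1k_i^{\alpha}$ for some $i$, where $C_1$ is large. The sum of the
first $i$ terms is at distance at least $ck_i^{-\alpha}$ from $\cA$, while the
other terms are $O(k_{i+1}^{-2})$. So the assertion holds. Otherwise
$n\le Ck_1^\gamma$ with $\gamma=\alpha^j$. Take $M\ge J$ such that
$2M+2>\beta\gamma$. If $k_1$ is large, then $0$ is the point of $\cA$ nearest to
$\ell\cdot\mu$, and by \eqref{asy} and \eqref{BC}
$$
|\ell\cdot\mu|\ge n^{-\beta}-Ck_1^{-2M-2}\ge\tfrac12n^{-\beta}.
$$
Only finitely many $\ell$ remain, and for them $\ell\cdot\mu\notin\cA$ by 2). \qed

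\section{Effective equations}\label{s2}
\subsection{Structure of the drift.}\label{s2.1}
We have $\lan\Delta\ran=-\diag\{\kappa_k\}$, where
$\kappa_k=\|\nabla\vp_k\|^2\ge\la_k-\max V$. No $\vp_k$ is constant. In the
Dirichlet case this is clear, and on $\T^d$ a constant eigenfunction would force
$V$ to be constant, hence resonant. So $\kappa_k\ge\kappa\la_k$ for some
$\kappa>0$. For $s>d/2$ the field $\lan F\ran$ is locally Lipschitz in $\cH^s$.
The next lemma sharpens an observation of \cite{K13}.

\begin{lemma}\label{l.diag}
Let $\cP$ be one of the maps $F,G,G^K$, and let $v\in\cH^s$, $s>d/2$. Then
$\lan\cP\ran$ is monotone with respect to $\lan\cdot,\cdot\ran$, and
$$
\lan\cP\ran_k(v)=c_k^{\cP}(v)\,v_k,\qquad
0\le c_k^{\cP}(v)\le\sup\{|D\cP(\xi)|:|\xi|\le C_s\|v\|_s\}.
$$
\end{lemma}
\noindent{\it Proof.} The map $\cP:\C\to\C$ is the gradient of a convex function.
So it is monotone, and so is its average. The field $\lan\cP\ran$ commutes with
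all $\Phi_\theta$ and with complex conjugation. Therefore $\lan\cP\ran_k(v)$ is a
real multiple of $v_k$, and it vanishes if $v_k=0$ (then we set $c_k^\cP=0$). For
$v'=v-v_k\vp_k$ we get
$c_k^\cP(v)|v_k|^2=\lan\lan\cP\ran(v)-\lan\cP\ran(v'),v-v'\ran$, and both bounds
follow. \qed\medskip

Consequently,
\begin{equation}\label{mono}
\lan R(v),A^sv\ran\le-\kappa\|v\|_{s+1}^2,\qquad
\lan R(v)-R(v'),v-v'\ran\le-\kappa\|v-v'\|_1^2 .
\end{equation}
By the first relation, \eqref{eff} is globally well posed in $\cH^s$ for all $p$
and $d$, and
\begin{equation}\label{effmom}
d\|v\|_s^2+2\kappa\|v\|_{s+1}^2d\tau\le C_s\,d\tau+d\cM,\quad
\E\|v(\tau)\|_s^{2n}\le C_{s,n}+e^{-c\tau}\|v(0)\|_s^{2n}.
\end{equation}
By the second, two solutions approach each other in $\cH$ at the rate
$e^{-\kappa\tau}$. So there is a unique stationary measure $m$. All Sobolev norms
have finite moments with respect to $m$, and by uniqueness $m$ is invariant under
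all $\Phi_\theta$.

The field $R$ preserves the spaces $\cH_N$. Let $v^N\in\cH_N$ be a solution of
\eqref{eff} with the force $\Pi_N\tilde w$. It satisfies \eqref{effmom} uniformly
in $N$. If $v$ solves \eqref{eff} and $\e_N=\sum_{k>N}Y_k^2$, then
\begin{equation}\label{gal}
d\|v-v^N\|^2+2\kappa\|v-v^N\|^2d\tau\le2\e_N\,d\tau+d\cM .
\end{equation}

\subsection{Coupling of the forces.}\label{s2.2}
All Gaussian processes below are centred, and their joint law is invariant under
multiplication by complex numbers of modulus one. By the covariance of $\xi$ we
mean the operator $\frac12\E\,\xi\xi^*$. So $w(1)$ has covariance $\Sigma$, and
$\tilde w(1)$ has covariance $\Sigma^0=\diag\{Y_k^2\}$. Fix $N$, write
$\Pi=\Pi_N$, and define an operator $P$ in $\cH_N$ by
\begin{equation}\label{P}
P_{kl}=\frac{i\Sigma_{kl}}{\la_k-\la_l}\quad(k\ne l),\qquad
P_{kk}=e^{-k}+\sum_{l\le N,\,l\ne k}|P_{kl}| .
\end{equation}
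It is Hermitian and positive, and $i(AP-PA)=\Pi(\Sigma^0-\Sigma)\Pi$.

\begin{lemma}\label{l.coup}
There is a probability space with a filtration $\{\cF_\tau\}$ which carries an
$\{\cF_\tau\}$-Wiener process $\tilde w$ as in \eqref{eff}, an adapted process $w$
distributed as the force in \eqref{cgl}, and an adapted stationary Gaussian
process $\zeta\in\cH_N$ with covariance $\nu P$, such that
\begin{equation}\label{zeta}
d\zeta+i\nu^{-1}A\zeta\,d\tau=\Pi(d\tilde w-dw).
\end{equation}
For each $\tau$ the vector $\zeta(\tau)$ is independent of $w|_{[0,\tau]}$. If $N$
and $T$ are fixed, then $\E\sup_{\tau\le T}\|\zeta\|^4\to0$ as $\nu\to0$.
\end{lemma}
\noindent{\it Proof.} Take independent $\tilde w$, $w'$ and $\zeta(0)$, where $w'$
is distributed as $w$ and $\zeta(0)$ has covariance $\nu P$. Let $\{\cF_\tau\}$ be
the filtration which they generate. Put $\Gamma=iA+\Pi\Sigma P^{-1}$ and define
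$$
d\zeta=-\nu^{-1}\Gamma\zeta\,d\tau+\Pi(d\tilde w-dw'),\qquad
w(\tau)=w'(\tau)+\nu^{-1}\int_0^\tau\Sigma P^{-1}\zeta\,dt .
$$
Then \eqref{zeta} holds. Since $\Gamma P+P\Gamma^*=\Pi(\Sigma^0+\Sigma)\Pi$, the
process $\zeta$ is stationary with covariance $\nu P$.

Consider $\Theta(\tau,t)=\frac12\E\,\zeta(\tau)w(t)^*$. By Ito's formula,
$$
\frac d{d\tau}\Theta(\tau,\tau)=-\nu^{-1}\Gamma\Theta(\tau,\tau)
+(\nu P)(\nu P)^{-1}\Pi\Sigma-\Pi\Sigma=-\nu^{-1}\Gamma\Theta(\tau,\tau),
$$
so $\Theta(\tau,\tau)\equiv0$. For $\tau>t$ we have
$\partial_\tau\Theta=-\nu^{-1}\Gamma\Theta$, so $\Theta(\tau,t)=0$. Thus
$\zeta(\tau)$ is independent of $w|_{[0,t]}$ for all $\tau\ge t$. It follows that
the continuous Gaussian process $w$ has independent increments. Its quadratic
variation is that of $w'$, so it has the law of $w'$.

Finally, $\zeta(\cdot)$ is distributed as $\sqrt\nu\,\zeta^1(\cdot/\nu)$, where
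$\zeta^1$ is the process for $\nu=1$. So
$\E\sup_{\tau\le T}\|\zeta\|^4\le C_N\nu^2(1+T/\nu)$. \qed\medskip

Note that $w$ is a Wiener process in its own filtration, but not in
$\{\cF_\tau\}$. Solutions driven by $w$, and stochastic integrals against $w$, are
understood in the former. They are adapted to the latter.

\subsection{The comparison process.}\label{s2.3}
Let $\omega=\diag\{\omega_k(\tau),\,k\le N\}$, where the $\omega_k$ are real,
locally bounded and progressively measurable. Put
$\theta_k=\nu^{-1}\la_k\tau+\int_0^\tau\omega_k\,dt$ for $k\le N$, and
$\theta_k=0$ for $k>N$. By L\'evy's theorem
$\hat w=\int_0^\tau\Phi_\theta\,d\tilde w$ is an $\{\cF_\tau\}$-Wiener process
with the law of $\tilde w$. Let $v$ and $v^N$ be the solutions of
Section~\ref{s2.1}, driven by $\hat w$ and $\Pi\hat w$, with $v(0)=u_0$ and
$v^N(0)=\Pi u_0$. (We use $v$ only when $u_0\in\cH^s$, $s>d/2$.) The process
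$U=\Phi_{-\theta}v^N$ satisfies $\rho(U)=\rho(v^N)$ and
\begin{equation}\label{U}
dU=\big(-i\nu^{-1}AU-i\omega U+R(U)\big)d\tau+\Pi\,d\tilde w,\qquad U(0)=\Pi u_0 .
\end{equation}
So the law of $\rho(U(\cdot))$ does not depend on $\nu$ or on the choice of
$\omega$.

\section{Averaging theorem}\label{s3}
\subsection{The main estimate.}\label{s3.1}
Let $u=u^L$ solve the truncated equation on the probability space of
Lemma~\ref{l.coup}. For $K\ge1$ and $\delta>0$ set
$$
\sigma=\inf\Big\{\tau:\int_0^\tau\!\!\int_{|u|^2>K}|G^L(u)|\,dx\,dt\ge\delta\Big\}.
$$

\begin{proposition}\label{p.main}
Let $T,B\ge1$, $\e\in(0,1)$, and let $N\ge N_0(T,B,\e)$. There is $\delta>0$ with
the following property. For every $K\ge1$ there are $\nu_0$ and $L_0$ such that if
$\nu\le\nu_0$, $L\ge L_0$ and $\|u_0\|_1\le B$, then for a suitable $\omega$
$$
\IP\big\{\sup_{\tau\le T\wedge\sigma}\|u-U\|>\e\big\}\le\e .
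$$
\end{proposition}

The proposition is proved in Section~\ref{s3.3}. First we show that it excludes
blow-up.

\subsection{Proof of Theorem \ref{tA}.}\label{s3.2}
\begin{lemma}\label{l.reg}
Let $s>d/2$ be an integer, $T,B\ge1$ and $\e\in(0,1)$. There are $B',\nu_0,L_0$
such that $\IP\{\sup_{\tau\le T}\|u^L\|_s\ge B'\}\le\e$ whenever $\nu\le\nu_0$,
$L\ge L_0$ and $\|u_0\|_s\le B$.
\end{lemma}
\noindent{\it Proof.} By \eqref{effmom} and \eqref{max} we can choose $B_1$ such
that $B_1^2\ge3(B^2+1)/\e$ and $\IP\{\sup_{\tau\le T}\|v^N\|_s\ge B_1\}\le\e/3$
for all $N$. Put $B'=2B_1+2$, and let $\sigma'$ be the first time when
$\|u\|_s=B'$. Choose $K$ such that $|u|_\infty^2\le K$ when $\|u\|_s\le B'$, and
let $L\ge K$. Then $\sigma\ge\sigma'$ for every $\delta$.

Up to the time $\sigma'$ we have $\|Vu-F(u)-iG(u)\|_s\le C(B')$. Hence
\begin{equation}\label{tail}
d\|\Pi_j^\perp u\|_s^2\le\e_j'\,d\tau+d\cM,\qquad
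\e_j'=\frac{C(B')^2}{2\la_j}+2\sum_{k>j}\la_k^sY_k^2 .
\end{equation}
Fix $j$ such that $T\e_j'\le1$. By \eqref{max}, with probability at least
$1-\e/3$ we have $\|\Pi_j^\perp u\|_s\le B_1$ on $[0,T\wedge\sigma']$. Now apply
Proposition~\ref{p.main} with $\min(\e/3,\la_j^{-s/2})$ in place of $\e$. With
probability at least $1-\e$, on $[0,T\wedge\sigma']$
$$
\|u\|_s\le\la_j^{s/2}\|u-U\|+\|U\|_s+\|\Pi_j^\perp u\|_s\le2B_1+1<B'.
$$
On this event $\sigma'>T$. \qed\medskip

Let $u_0\in\cH^s$ be fixed. Take $B'$ and $K$ as above, and $L$ large. With
probability close to one, $u^L$ solves \eqref{cgl} on $[0,T]$ and $\sigma>T$. Take
$N$ large. Proposition~\ref{p.main}, together with \eqref{gal} and \eqref{max},
shows that $\sup_{\tau\le T}\|\rho(u)-\rho(v)\|$ is small with probability close to
one, if $\nu$ is small. By \eqref{tail} and \eqref{max}, the quantity
$\sup_{\tau\le T}\|\Pi_j^\perp u\|_s$ is small in the same sense for large $j$,
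uniformly in small $\nu$. This also holds for $v$, whose trajectories are
continuous in $\cH^s$. So $\sup_{\tau\le T}\|\rho(u)-\rho(v)\|_s$ is small with
probability close to one, and the theorem follows. \qed

\subsection{Proof of Proposition \ref{p.main}.}\label{s3.3}
Denote $S=\Delta-F$ and $S^L=\Delta-F^L$, so that $R=\lan S\ran$. Let
$y=\Pi_nu$, where $n\ge N$ is chosen below. Using Lemma~\ref{l.diag}, we put
$\omega_k=c_k^{G^K}(y)$. Then $|\omega_k|\le C(K)$ and
$\omega\Pi u=\Pi\lan G^K\ran(y)$.

1) Consider
$$
z=u+\zeta-U,\qquad h=S^L(u)-iG^L(u)-R(U)+i\omega U .
$$
By \eqref{zeta} and \eqref{U}, the process $\Pi z$ is absolutely continuous, with
the derivative $-i\nu^{-1}A\Pi z+\Pi h$. To $\Pi^\perp z=\Pi^\perp u$ we apply
Ito's formula in the filtration of $w$. Adding the results, we get
\begin{equation}\label{z}
\begin{split}
\|z(\tau)\|^2={}&\Big(\|\Pi^\perp u_0\|^2+2\e_N\tau
+2\int_0^\tau\lan\Pi^\perp u,dw\ran\Big)\\
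&+\|\zeta(0)\|^2+2\int_0^\tau\lan h,z\ran\,dt .
\end{split}
\end{equation}
The quadratic variation of the stochastic integral is at most
$\e_N\int\|u\|^2dt$, and $\|\Pi^\perp u_0\|^2\le B^2/\la_N$. So by \eqref{L2} we
can choose $N_0$ such that, with probability at least $1-\e/4$, the expression in
brackets is at most $\e^2/8$ on $[0,T]$.

2) By \eqref{L2}, \eqref{max} and \eqref{effmom}, there are $C_1=C_1(T,B,\e)$ and
an event $\Omega_1$ of probability at least $1-\e/4$ on which
$$
\sup_{\tau\le T}\big(\|u\|+\|U\|\big)
+\int_0^T\Big(\|u\|_1^2+\int f^L|u|^2dx\Big)d\tau\le C_1 .
$$
Since $U\in\cH_N$, on this event
$|U|_\infty+\|S(U)\|+\|R(U)\|\le C_2=C_2(C_1,N)$. We take $\delta=\e^2/(32C_2)$
and $L_0=\max(K,C_2^2)$. Then $S^L(U)=S(U)$. Below we work on $\Omega_1$, for
$\tau\le T\wedge\sigma$.

The map $-S^L$ is monotone, and $\lan iG^L(u),u\ran=\lan i\omega U,U\ran=0$.
Therefore
$$
\lan h,u-U\ran\le\lan S(U)-R(U),u-U\ran
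+\lan iG^L(u)-i\lan G^K\ran(y),U\ran .
$$
Define a locally Lipschitz function on $\cH_n\times\cH_N$ by
$$
\Xi(y,U)=\lan S(U)-\lan S\ran(U),y-U\ran
+\lan iG^K(y)-i\lan G^K\ran(y),U\ran .
$$
Since $G^K$ is globally Lipschitz, we obtain
$$
\lan h,z\ran\le\lan h,\zeta\ran+\Xi(y,U)+C_2\int|G^L(u)-G^K(u)|\,dx
+C(C_2,K)\|u-y\| .
$$
The difference $G^L(u)-G^K(u)$ vanishes where $|u|^2\le K$, and elsewhere its
modulus is at most $|G^L(u)|$. So the third term contributes to \eqref{z} at most
$2C_2\delta=\e^2/16$. Since $\|u-y\|\le\la_n^{-1/2}\|u\|_1$, we can fix $n$ such
that the fourth term also contributes at most $\e^2/16$.

Next, $|F^L(u)|\le C+f^L|u|^2$. By this and the definition of $\sigma$,
\begin{equation}\label{BV}
\int_0^{T\wedge\sigma}\Big(\|\Pi_n(S^L(u)-iG^L(u))\|+\|R(U)-i\omega U\|\Big)d\tau
\le C_3,
\end{equation}
where $C_3$ does not depend on $\nu$, $L$ or $u_0$. So the contribution of
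$\lan h,\zeta\ran$ is at most $2C_3\sup\|\zeta\|$, which goes to zero in
probability by Lemma~\ref{l.coup}.

3) It remains to treat $\Xi$. By its definition,
$\int\Xi(\Phi_\theta y,\Phi_\theta U)\,d\theta=0$. Since $V$ is nonresonant, the
Kronecker--Weyl theorem shows that
\begin{equation}\label{KW}
\frac1{t_1}\int_{t_0}^{t_0+t_1}\Xi(e^{-iAt}X)\,dt\to0\qquad\text{as }t_1\to\infty,
\end{equation}
uniformly in $t_0$ and in $X$ from bounded subsets of $\cH_n\times\cH_N$.

Write $e^{iA\tau/\nu}(y,U)=X_1+X_2$, where
$X_2=\int_0^\tau e^{iAt/\nu}(\Pi_ndw,\Pi\,d\tilde w)$. By \eqref{BV}, the
variation of $X_1$ on $[0,T\wedge\sigma]$ is at most $C_3$. Each coordinate of
$X_2$ is a complex Brownian motion whose variance does not depend on $\nu$. So
the largest oscillation $\varpi$ of $X_2$ over subintervals of $[0,T]$ of length
$\sqrt\nu$ goes to zero in probability. Divide $[0,\tau]$ into intervals of
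length $\sqrt\nu$ and a shorter remainder. On each of them freeze $X_1+X_2$ at the
left end, and use \eqref{KW} with $t_1=\nu^{-1/2}$. We get
$$
\sup_{\tau\le T\wedge\sigma}\Big|\int_0^\tau\Xi(y,U)\,dt\Big|
\le C\big(\sqrt\nu+\varpi\big)+o(1),\qquad\nu\to0,
$$
uniformly in $L\ge L_0$ and $u_0$.

So for small $\nu$, with probability at least $1-\e$, we have
$\|z\|^2\le\e^2/2$ and $\|\zeta\|\le\e/4$ on $[0,T\wedge\sigma]$. Then
$\|u-U\|\le\e$. \qed

\section{Infinite time and stationary regimes}\label{s4}
In this section \eqref{range} is assumed, and $u_0$ is as in Theorem~\ref{tA}.

\subsection{Uniform convergence.}\label{s4.1}
\begin{lemma}\label{l.long}
For any $C_0>0$ and $\e\in(0,1)$ there are $T,\nu_0,L_0$ with the following
property. If $\nu\le\nu_0$, $L\ge L_0$, $\tau\ge T+1$ and $\E\cE(t)\le C_0$ for
all $t\in[\tau-T-1,\tau]$, then
$$
\dist\big(\cD\rho(u^L(\tau)),\rho\circ m\big)\le6\e .
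$$
\end{lemma}
\noindent{\it Proof.} Put $s_*=3$ if $d=3,4$, and $s_*=1$ otherwise. By
Lemma~\ref{l.tail}\,b) in the first case, and by Chebyshev's inequality in the
second, there is $B=B(C_0,\e)\ge1$ such that every unit interval on which
$\E\cE\le C_0$ contains a point $t'$ with $\IP\{\|u(t')\|_{s_*}>B\}\le\e$.

Choose $T\ge1$ so that $e^{-\kappa T}\big(B+(\int\|v\|^2dm)^{1/2}\big)\le\e$, and
take such a point $t'$ in $[\tau-T-1,\tau-T]$. Choose $N\ge N_0(T+1,B,\e)$ with
$\e_N\le\kappa\e^2$, and let $\delta$ be given by Proposition~\ref{p.main}. We
apply \eqref{gal} with a stationary $v$. It shows that if $\|v^N(0)\|\le B$, then
$\dist(\cD v^N(\tau-t'),m)\le2\e$.

Now restart the solution at the time $t'$, and define $\sigma$ for the restarted
solution. There is $K$ such that for small $\nu$ and large $L$
$$
\IP\{\|u(t')\|_{s_*}\le B,\ \sigma<T+1\}\le\e .
$$
For $d\ne3,4$ this is Lemma~\ref{l.tail}\,a). For $d=3,4$ it follows from
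Lemma~\ref{l.reg} with $s=3$ and the Markov property. Condition on $u(t')$. On the
event $\{\|u(t')\|_{s_*}\le B\}$, Proposition~\ref{p.main} shows that the
conditional law of $\rho(u(\tau))$ is at distance at most
$2\e+2\e+\IP\{\sigma<T+1\mid u(t')\}$ from $\rho\circ m$. Since $\dist$ is convex,
the assertion follows. \qed\medskip

\noindent{\it Proof of Theorem \ref{tB}\,i).} By \eqref{en}, the hypothesis of the
lemma holds for all $\tau\ge T+1$ with some $C_0=C_0(u_0)$. Letting $L\to\infty$,
we get the conclusion of the lemma for weak solutions. Also
$\dist(\cD v(\tau),m)\le Ce^{-\kappa\tau}$. So for a large $T'$ the laws of
$\rho(u^\nu(\tau))$ and $\rho(v(\tau))$ are at distance at most $7\e$, for all
$\tau\ge T'$ and all small $\nu$. On $[0,T']$ we use Theorem~\ref{tA}. The fourth
moments are bounded by \eqref{L2} and \eqref{effmom}, so we may replace $\dist$
by $W$. \qed

\subsection{Stationary regimes.}\label{s4.2}
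\noindent{\it Proof of Theorem \ref{tB}\,ii).} Take any $\nu_j\to0$, initial data
$u_{0j}$ and corresponding weak solutions. Take any $T_j$ so large that
$T_j^{-1}(1+\|u_{0j}\|^4+\sup_L\cE(u_{0j}))\to0$. It suffices to show that the laws
of the solutions, averaged over $[0,T_j]$, converge weakly to $m$, since their
fourth moments are bounded. By the definition of weak solutions, we may replace
them by solutions of truncated equations with sufficiently large $L_j\to\infty$.
Denote the resulting averaged laws by $\mu_j$.

By \eqref{en} we have $\int\cQ\,d\mu_j\le C$. So the measures $\mu_j$ are tight in
$\cH$. Let $\mu$ be a limit point. Lemma~\ref{l.long} with $C_0=C_*+1$ applies to
all $\tau\in[0,T_j]$ outside a set of relative measure $o(1)$. Hence
$\rho\circ\mu=\rho\circ m$.

For every $a>0$ we have $\nu\int|G^L(u)|\,dx\le a\cQ+\nu C_a$. Fix $t>0$ and $k$,
and use Duhamel's formula on $[\tau,\tau+\nu_jt]$. We get
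$$
\frac1{T_j}\int_0^{T_j}\E\big|u_k(\tau+\nu_jt)-e^{-i\la_kt}u_k(\tau)\big|\,d\tau
\le C_{t,k}\big(\sqrt{\nu_j}+a+\nu_jC_a\big).
$$
Since $a$ is arbitrary, $\mu$ is invariant under the flow $e^{-iAt}$. By
nonresonance it is invariant under all $\Phi_\theta$. Such a measure is determined
by its image under $\rho$, so $\mu=m$. \qed\medskip

Suppose that \eqref{cgl} is globally well posed in $\cH^s$, and let $\mu^\nu$ be
any stationary measure on this space. For each $T$, the measure $\mu^\nu$ is the
integral, with respect to $\mu^\nu(du_0)$, of the averaged laws in ii). So the
convexity of $\dist$ and Fatou's lemma give $\mu^\nu\strela m$, as claimed in the
Introduction.

\section{Rate of convergence}\label{s5}
Here we prove Theorem~\ref{tC}. Equation \eqref{cgl} is now globally well posed in
$\cH^1$ \cite{K13}, its solutions are smooth for $\tau>0$, and no truncation is
needed. Section~\ref{s2} applies, since the Dirichlet spectrum is simple. For a
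process $\xi$ we write $\xi=O(\nu^a)$ if
$\sup_\tau\E\|\xi(\tau)\|_s^n\le C_{s,n}\nu^{an}$ for all $s$ and $n$.

\subsection{A normal form.}\label{s5.1}
We first recall from \cite{K13} why $u=O(1)$. The quadratic variation of the
martingale in \eqref{en} grows at a rate of at most $C(1+\cE)^{2-1/(q+1)}$. So
Ito's formula for $\cE^n$ bounds all moments of $\|u\|_1$. Denote
$\cP(u)=Vu-F(u)-iG(u)$. For $s\ge2$ we have
$$
d\|u\|_s^2+\|u\|_{s+1}^2d\tau\le\big(C+\|\cP(u)\|_{s-1}^2\big)d\tau+d\cM,
$$
and $\cH^{s-1}$ is closed under the products occurring in $\cP$. By induction,
$\E\|u(\tau)\|_s^n\le C_{s,n}+C_{s,n}(u_0)e^{-c\tau}$. In particular, all
stationary measures have moments bounded uniformly in $\nu$. So below we may also
take for $u_0$ a random variable with a stationary law, independent of the
processes in Lemma~\ref{l.coup}.

The field $\cP$ is a sum of monomials
$$
\mathfrak m(u)=c_{\mathfrak m}\,u_{k_1}\bar u_{k_2}u_{k_3}\cdots u_{k_{2j+1}}\,
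\vp_{k_0},\qquad j\in\{0,p,q\}.
$$
By the algebra property,
$|c_{\mathfrak m}|\le C_sk_0^{-s}(k_1\cdots k_{2j+1})^s$ for every $s\ge1$. We
have $\Phi_{-\theta}\mathfrak m(\Phi_\theta u)=e^{i\ell\cdot\theta}\mathfrak m(u)$,
where $\ell=\ell(\mathfrak m)$ satisfies $|\ell|\le2j+2$ and
$n(\ell)\le\max k_i$. The monomials with $\ell=0$ form $\lan\cP\ran$. As usual in
averaging, we put
$$
Z(u)=\sum_{\ell(\mathfrak m)\ne0}\frac{\mathfrak m(u)}{i\,\ell\cdot\Lambda},
\qquad\text{so that}\qquad iAZ(u)-DZ(u)\,iAu=\lan\cP\ran(u)-\cP(u).
$$
By \eqref{dio}, for each $s$ there is $s'$ such that the series converges
absolutely and defines a continuous polynomial map $\cH^{s'}\to\cH^s$.

Take $N=\lceil1/\nu\rceil$ in Lemma~\ref{l.coup}. We have
$|\Sigma_{kl}|\le Y_kY_l$, and the $Y_k$ decay faster than any power of $k$. By
\eqref{dio} the same is true of the numbers $P_{kk}$ in \eqref{P}, uniformly in
$N$. So $\zeta=O(\sqrt\nu)$. Also $\Pi^\perp u=O(\nu)$. Choose
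$\omega_k=c_k^G(u)$. By Lemma~\ref{l.diag},
$|\omega_k|\le C(1+\|u\|_1)^{2q}$ and
$\Pi(-Au+\lan\cP\ran(u))=\Pi R(u)-i\omega\Pi u$. Now set
$$
y(\tau)=\nu\int_0^\tau e^{-(\tau-t)(1+iA/\nu)}DZ(u)\,dw(t),\qquad
X=\Pi\big(u+\nu Z(u)-y\big)+\zeta .
$$
The Burkholder inequality gives $y=O(\nu)$. Hence
\begin{equation}\label{X}
X=u+\zeta+O(\nu).
\end{equation}
We apply Ito's formula to $Z(u)$ in the filtration of $w$ and use \eqref{zeta}.
All integrals against $w$ cancel, and we get
$$
dX=\big(-i\nu^{-1}AX+\Pi R(u)-i\omega\Pi u+O(\nu)\big)d\tau+\Pi\,d\tilde w .
$$
By \eqref{X} and Taylor's formula for $R$, this is
\begin{equation}\label{Xeq}
\begin{split}
dX&=\big(-i\nu^{-1}AX-i\omega X+R(X)+e\big)d\tau+\Pi\,d\tilde w,\\
e&=i\omega\zeta-\Pi DR(u)\zeta+O(\nu)=O(\sqrt\nu).
\end{split}
\end{equation}
That is, $X$ solves \eqref{U} with a small additional force $e$.

\subsection{The upper bounds.}\label{s5.2}
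i) The difference $z=X-U$ is absolutely continuous. By \eqref{mono},
$\frac d{d\tau}\|z\|\le-\kappa\|z\|+\|e\|$, and $z(0)=O(\sqrt\nu)$. So
$\E\|z(\tau)\|^n\le C_n\nu^{n/2}$ for all $\tau$ and $n$. For an integer $s\ge1$
put $b=C(1+\|X\|_s+\|U\|_s)^{2p}$. Then
$$
\frac12\frac d{d\tau}\|z\|_s^2\le-\kappa\|z\|_{s+1}^2+b\|z\|_s^2+\|e\|_s\|z\|_s
\le-\frac\kappa2\|z\|_s^2+Cb^{s+1}\|z\|^2+C\|e\|_s^2,
$$
where we interpolated $\|z\|_s$ between $\|z\|$ and $\|z\|_{s+1}$. Hence
$z=O(\sqrt\nu)$.

By \eqref{gal}, $\E\|v-v^N\|^2$ is smaller than any power of $\nu$. Interpolating
with \eqref{effmom}, we get $v-v^N=O(\nu)$. The map $\rho$ is 1-Lipschitz in every
$\cH^s$ and $\rho(U)=\rho(v^N)$. So $\rho(u)-\rho(v)=O(\sqrt\nu)$, which proves i).
\medskip

\noindent ii) For $a\in\cH_N$ put $\phi_t(a)=\E\phi(v^N(t))$, where $v^N(0)=a$.
This function is invariant under rotations. We claim that, uniformly in $N$,
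\begin{equation}\label{der}
\|D\phi_t(a)\|+\|D^2\phi_t(a)\|\le Ce^{-\kappa t/2}(1+\|a\|_1)^{2p+1}.
\end{equation}
Let $v'$ and $v''$ be the first and second derivatives of $v^N(t)$ with respect to
$a$, in a direction of unit $\cH$-norm. By \eqref{mono},
$\frac d{dt}\|v'\|^2\le-2\kappa\|v'\|_1^2$. So $\|v'(t)\|\le e^{-\kappa t}$ and
$\int_0^\infty e^{\kappa t}\|v'\|_1^2dt\le1/\kappa$. Next,
$$
\frac d{dt}\|v''\|\le-\kappa\|v''\|+C(1+\|v^N\|_1)^{2p}\|v'\|_1^2 .
$$
Therefore $\|v''(t)\|\le Ce^{-\kappa t}\sup_{[0,t]}(1+\|v^N\|_1)^{2p}$. By
\eqref{effmom} and the Burkholder inequality,
$\E\sup_{[0,t]}(1+\|v^N\|_1)^n\le C_n(1+t)(1+\|a\|_1)^n$. This gives \eqref{der}.

Apply Ito's formula to $\phi_{T-\tau}(X(\tau))$ in the filtration $\{\cF_\tau\}$.
The two rotation terms in \eqref{Xeq} do not contribute, and $\phi_t$ satisfies
the backward Kolmogorov equation. So
$$
\E\phi(X(T))-\E\phi_T(X(0))=\int_0^T\E\lan\nabla\phi_{T-\tau}(X),e\ran\,d\tau .
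$$
In the integrand we replace $X$ by $\Pi u$, and $e$ by $i\omega\zeta-\Pi DR(u)\zeta$.
By \eqref{X}, \eqref{Xeq} and \eqref{der}, the error is at most
$C\nu e^{-\kappa(T-\tau)/2}$. The new integrand is linear in $\zeta(\tau)$, with
coefficients depending only on $u(\tau)$. Its expectation vanishes, since
$\zeta(\tau)$ is centred and independent of $u(\tau)$. For the same reason,
Taylor's formula shows that $\E\phi(X(T))$ and $\E\phi_T(X(0))$ differ by at most
$C\nu$ from $\E\phi(u(T))$ and $\E\phi(v^N(T))$, respectively. Since
$v-v^N=O(\nu)$, ii) follows.
\medskip

To get the assertion on stationary measures, take $u_0$ with a stationary law and
let $\tau\to\infty$. Then $\cD v(\tau)\strela m$, with bounded moments.

\subsection{The lower bound.}\label{s5.3}
Suppose that $\Sigma_{kl}\ne0$ for some $k\ne l$. Fix $t>0$ and consider the time
$\tau=\nu t$. By Duhamel's formula, as $\nu\to0$,
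$$
\cD\big(\nu^{-1/2}(e^{iAt}u(\nu t)-u_0)\big)\strela\cD\xi,\qquad
\xi=\int_0^te^{iAt'}dw(t'),
$$
while the law of $\nu^{-1/2}(v(\nu t)-u_0)$ converges to that of $\tilde w(t)$. For
$j=k,l$ and $a\in\C$, let $h_j(a)=\Re(a\,\bar u_{0j})/|u_{0j}|$ if $u_{0j}\ne0$, and
$h_j(a)=|a|$ otherwise. The pair $\nu^{-1/2}(|u_j(\nu t)|-|u_{0j}|)_{j=k,l}$
converges in law to $(h_k(\xi_k),h_l(\xi_l))$. The corresponding pair for $v$
converges to a pair of independent variables.

The covariance
$$
\tfrac12\E\,\xi_k\bar\xi_l=\Sigma_{kl}\int_0^te^{i(\la_k-\la_l)t'}dt'
$$
runs over a circle as $t$ varies. So for a suitable $t$, any given real coordinate
of $\xi_k$ is correlated with any given real coordinate of $\xi_l$. Each $h_j^2$ is
the sum of the squares of one or two such coordinates. For centred jointly
Gaussian $a$ and $b$ we have $\text{cov}(a^2,b^2)=2\,\text{cov}(a,b)^2$. Hence, for
a suitable $t$, the variables $h_k(\xi_k)^2$ and $h_l(\xi_l)^2$ are positively
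correlated, and the two limiting laws are different. The Wasserstein distance is
homogeneous under dilations, does not increase under projections, and is lower
semicontinuous. Therefore
$$
\liminf_{\nu\to0}\ \nu^{-1/2}\,
W_{1,0}\big(\cD\rho(u^\nu(\nu t)),\cD\rho(v(\nu t))\big)>0 .
$$
Since $W_{n,s}\ge W_{1,0}$, this proves iii). \qed

\end{document}
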